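\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\vt}{\vartheta}
\newcommand{\ps}{{\not\!p}\,}

\begin{document}

\begin{center}
{\bf N=1, D=10 TENSIONLESS SUPERBRANES:\\
GENERAL SOLUTION AND HIDDEN SYMMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{.5cm}

We solve the equations of motion and all constraints of the $N=1$, $D=10$ tensionless super $p$-brane, for every $p$ and in a gauge which may depend on all world-volume coordinates. Near a regular point, the solution is explicit in terms of $2(9-p)$ even and $8$ odd free functions. We bring the action to a form in which the gauge algebra closes off shell, and show that it is invariant under the infinite-dimensional contact superalgebra of the space of super light rays. For closed branes embedded in this space, the corresponding charges determine the solution up to gauge transformations. For $p\le5$, the symmetry generates all such solutions of a given topology from any one of them, and this fails for $p=6$. Locally, the general solution extends to any supergravity background.

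\section{\bf Introduction}

A null $p$-brane is a family of light rays tied together by $p$ constraints. Models with space-time supersymmetry go back to \cite{BZ,LST}. In \cite{B1}, Bozhilov gave a kappa-invariant action for the $N=1$, $D=10$ case and integrated its equations of motion in two situations: for any $p$ with constant Lagrange multipliers, and for $p=1$ with time-independent ones. The constraints were left as conditions on the functions entering these solutions, and the kappa-algebra closed only on shell. The same two situations are treated for $N$ chiral supersymmetries in \cite{B2}, and particular bosonic solutions in curved space-times are found in \cite{B3}. Recent work uses the light-cone gauge \cite{DRSY,Ban26}. In the bosonic analysis of \cite{DRSY}, $p-1$ quadratic constraints on the transverse fields remain to be imposed.

Here we remove the restrictions on $p$ and on the gauge, and we solve the constraints as well. We then find an infinite-dimensional global symmetry of the action and use it to classify the solutions. Finally, we pass to curved superspace.

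Several known ideas are used. The space of light rays is a contact manifold (see e.g.\ \cite{BIL}), and its ten-dimensional supersymmetric version originates in \cite{W}. It is the target of the ambitwistor string \cite{MS}, whose relation to the null superstring is explained in \cite{Ban14}. Describing Legendre submanifolds by free functions is classical \cite{A}. For an ordinary contact manifold, Haller and Vizman \cite{HV} identified spaces of weighted isotropic submanifolds with coadjoint orbits of the contact group. The first two statements of Section 4 are supersymmetric versions of their results, and the third rests on Gromov's $h$-principle \cite{G,EM}. To our knowledge, the explicit solution, the off-shell symmetry and the classification have not been given before for null superbranes.

The Hamiltonian of the model is \cite{B1}
\begin{gather*}
H_0=\int_\Sigma d^p\s\,\bigl[\mu^0T_0+\mu^jT_j+\mu^\alpha D_\alpha\bigr],\\
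T_0=p^2,\qquad T_j=p_\nu\p_jx^\nu+p_{\theta\alpha}\p_j\theta^\alpha,\qquad
D_\alpha=-ip_{\theta\alpha}-(\ps\theta)_\alpha .
\end{gather*}
Here $\Sigma$ is a closed connected $p$-manifold, the signature is $(-,+,\dots,+)$, and $\ps=p_\nu\s^\nu$. We use a basis in which $\s^0=1$ and $\s^a=\gamma^a$ $(a=1,\dots,9)$, where the $\gamma^a$ are real symmetric $16\times16$ matrices with $\{\gamma^a,\gamma^b\}=2\delta^{ab}$.

All fields are smooth and take values in a finitely generated Grassmann algebra $\Lambda$. The numerical part of a quantity is called its body. Inequalities and conditions on ranks refer to bodies, and functions of $\Lambda$-valued arguments are defined by Taylor expansion. We assume $\mu^0>0$ and $p^0>0$; the case $p^0<0$ follows by $\tau\to-\tau$. The symbols $d$ and $\delta$ denote arbitrary even derivatives or variations, and
\[
Y^\nu(d)=dx^\nu+i\theta\s^\nu d\theta,\qquad \cD=\p_\tau-\mu^j\p_j .
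\]

\section{\bf Solutions of the equations of motion}

We allow $\mu^0$, $\mu^j$ and $\mu^\alpha$ to depend on both $\tau$ and $\s^j$. The Hamilton equations are
\begin{align*}
\cD x^\nu&=2\mu^0p^\nu-\mu\s^\nu\theta, & \cD p_\nu&=(\p_j\mu^j)p_\nu,\\
\cD\theta^\alpha&=i\mu^\alpha, & \cD p_{\theta\alpha}&=(\p_j\mu^j)p_{\theta\alpha}+(\mu\ps)_\alpha .
\end{align*}
The constraint $D_\alpha=0$ gives $p_\theta=i\ps\theta$, and then the last equation becomes $\ps\mu=0$. So the complete system, with $\mu^\alpha=-i\cD\theta^\alpha$, is
\begin{gather}
Y^\nu(\cD)=2\mu^0p^\nu,\qquad \cD p_\nu=(\p_j\mu^j)p_\nu,\qquad \ps\cD\theta=0,\label{em}\\
p^2=0,\qquad p_\nu Y^\nu(\p_j)=0.\label{con}
\end{gather}

We first change variables. Let $k=(p^1,\dots,p^9)$ and
\[
\rho=|k|,\qquad n=k/\rho,\qquad \Pi_\pm=\tfrac12(1\pm n\cdot\gamma),\qquad
\vt=\Pi_-\theta,\qquad\chi=\Pi_+\theta .
\]
We define $t$ and $q^a$ by
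\begin{equation}\label{var}
x^0=t,\qquad x^a=q^a+tn^a-i\vt\gamma^a\chi,\qquad\theta=\vt+\chi .
\end{equation}
These variables are defined for every direction of $k$. Without any use of the equations of motion, they satisfy
\begin{equation}\label{Th}
\rho\bigl[-Y^0(d)+n_aY^a(d)\bigr]=\rho\,(n\cdot dq-2i\vt\,d\vt)\equiv\Theta(d).
\end{equation}
Indeed, the square bracket equals $-dt+n\cdot dx-2i\vt\,d\vt-2i\vt\,d\chi$. Differentiating $(n\cdot\gamma)\chi=\chi$ and multiplying by $\vt$, we get $2\vt\,d\chi=dn_a\,\vt\gamma^a\chi$. Since $n_a\vt\gamma^a\chi=\vt\chi=0$, it follows that $n_a\,d(\vt\gamma^a\chi)=-2\vt\,d\chi$. Hence $n\cdot dx=n\cdot dq+dt+2i\vt\,d\chi$, which gives (\ref{Th}).

Let us now rewrite the system. The first constraint in (\ref{con}) means $p^0=\rho$, so that $\ps=-2\rho\Pi_-$. The second equation in (\ref{em}) says that $\cD n=0$ and $\cD\rho=(\p_j\mu^j)\rho$. The third then says that $\cD\vt=0$. With the help of $\Pi_+\gamma^a\Pi_+=n^a\Pi_+$, we find
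\[
Y^0(\cD)=\cD t+i\chi\cD\chi,\qquad Y^a(\cD)=\cD q^a+n^aY^0(\cD).
\]
Therefore (\ref{em}) and (\ref{con}) are equivalent to $p^0=\rho$ together with
\begin{gather*}
\cD q=\cD n=\cD\vt=0,\qquad \cD\rho=(\p_j\mu^j)\rho,\\
\cD t+i\chi\cD\chi=2\mu^0\rho,\qquad \Theta(\p_j)=0 .
\end{gather*}

Let $w(\tau,\s)$ solve $\cD w=0$, with $w(0,\cdot)$ a diffeomorphism of $\Sigma$. Thus $w$ labels the integral curves of $d\s^j/d\tau=-\mu^j(\tau,\s)$. The Jacobian $\Delta=|\det(\p w/\p\s)|$ obeys $\cD\Delta=(\p_j\mu^j)\Delta$. Consequently, {\it for any $p$ and in any gauge, the general solution is (\ref{var}) with}
\begin{equation}\label{gs}
\begin{gathered}
q=q(w),\qquad n=n(w),\qquad\vt=\vt(w),\\
p^\nu=\Delta\,r(w)\,\bigl(1,n(w)\bigr),\qquad p_\theta=i\ps\theta,\\
\chi^\alpha=\chi_0^\alpha(w)+i\int_0^\tau\mu^\alpha d\tau',\qquad
t=t_0(w)+\int_0^\tau\bigl(2\mu^0\Delta\,r+\chi^\alpha\mu^\alpha\bigr)d\tau' ,
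\end{gathered}
\end{equation}
{\it where the integrals are taken at fixed $w$, $r>0$, $\Pi_-\chi_0=\Pi_-\mu=0$, and}
\begin{equation}\label{iso}
n\cdot\frac{\p q}{\p w^j}-2i\vt\frac{\p\vt}{\p w^j}=0 .
\end{equation}
The condition $\Pi_-\mu=0$ is the one imposed on $\mu^\alpha$ by the second class half of $D_\alpha$. We call $Z(w)=(q,n,\vt,r)$ the data of the solution. The two cases of \cite{B1} correspond to $w^j=\s^j+\mu^j\tau$, $\Delta=1$, and to $w=\tau+\int d\s/\mu^1$, $\Delta=1/|\mu^1|$.

It remains to solve (\ref{iso}). For $n_9\neq-1$, we put
\begin{equation}\label{dar}
\vt=\frac{(1-n\cdot\gamma)\,s}{\sqrt{2(\rho+k_9)}},\qquad
q^b=Q^b-\frac{i\,k_a\,s\gamma^a\gamma^bs}{\rho(\rho+k_9)},\qquad \gamma^9s=-s .
\end{equation}
On the eigenspace $\gamma^9=-1$ one has $s(1-n\cdot\gamma)^2s'=2(1+n_9)\,ss'$. So $s\mapsto\sqrt\rho\,\vt$ is an isometry onto the range of $\Pi_-$, and the eight components of $s$ are coordinates. Because $s$ is odd, $ss=s\gamma^as=0$, and $s\gamma^a\gamma^bs$ is antisymmetric in $a,b$. Terms in which the scalar factor in $\vt$ is differentiated drop out of $\vt\,d\vt$, and we obtain
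\[
\rho\,\vt\,d\vt=s\,ds+\frac{n_a\,dn_b\,s\gamma^a\gamma^bs}{2(1+n_9)}
=s\,ds+\frac1{2i}(Q-q)\cdot dk .
\]
Since $k\cdot(Q-q)=0$, we have $-(Q-q)\cdot dk=k\cdot d(Q-q)$. Thus
\begin{equation}\label{ThD}
\Theta(d)=k\cdot dQ-2i\,s\,ds .
\end{equation}

We apply this to the data, with $\rho=r(w)$ and $k=rn$. Condition (\ref{iso}) is then solved by
\begin{equation}\label{free}
Q^j=w^j,\qquad Q^m=f^m(w),\qquad
k_j=-k_m\frac{\p f^m}{\p w^j}+2i\,s\frac{\p s}{\p w^j},
\end{equation}
where $j=1,\dots,p$ and $m=p+1,\dots,9$. The $2(9-p)$ even functions $f^m(w)$, $k_m(w)$ and the eight odd functions $s(w)$ are free, apart from $k_9>0$.

Let us show that nothing is lost in (\ref{free}). We call the data {\it regular} at $w$ if the body of $w\mapsto(q,n)$ is an immersion there. The body of the world-volume is $(t,q+tn)$, and $\cD t>0$. It has rank $p+1$ exactly where the vectors $\p q/\p w^j+t\,\p n/\p w^j$ are independent. Hence a ray which is not regular contains no point at which the world-volume is $(p+1)$-dimensional.

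{\it Regular data exist only for $p\le8$. After a time translation and a rotation, every solution has the form (\ref{var}), (\ref{gs}), (\ref{dar}), (\ref{free}) near each of its regular rays.}

To see this, we work with bodies at the given point $w$. Suppose that $q+cn$ is not an immersion there for some real $c$. Then there is a tangent vector $\ell\neq0$ with $\p_\ell q=-c\,\p_\ell n$, and $\p_\ell n\neq0$ by regularity. The curl of $n\cdot\p q/\p w^j=0$ gives $\p_\ell n\cdot\p_{\ell'}q=\p_{\ell'}n\cdot\p_\ell q$. For two such pairs $(c,\ell)$ and $(c',\ell')$, this means
\[
(c-c')\,\p_\ell n\cdot\p_{\ell'}n=0 .
\]
So there are at most $p$ exceptional values of $c$. We choose any other value and shift $x^0\to x^0-c$, which replaces $q$ by $q+cn$. The vectors $\p q/\p w^j$ are now independent and orthogonal to $n$, whence $p\le8$. A rotation takes $n$ to the ninth axis and their span to that of the first $p$ axes. The bodies of $Q$ and $q$ coincide, so $Q^1,\dots,Q^p$ are local coordinates on $\Sigma$. Taking them as $w^j$, we turn (\ref{iso}) into (\ref{free}).

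\section{\bf Lagrangian formulation}

The action of \cite{B1} is
\[
S=\int d^{p+1}\xi\,V^JV^KY^\nu(\p_J)Y_\nu(\p_K)=\int d\tau\,d^p\s\,\frac{Y^\nu(\cD)Y_\nu(\cD)}{4\mu^0},
\]
with $\xi^J=(\tau,\s^j)$ and $V^J=(-1,\mu^j)/(2\sqrt{\mu^0})$. It arises by eliminating the auxiliary field $p_\nu$ from the Lagrangian $L=p_\nu Y^\nu(\cD)-\mu^0p^2$. We now keep $p^0$ off shell, and replace $p^0$ and $\mu^0$ by
\[
u=p^0-\rho,\qquad v=\mu^0(p^0+\rho)-Y^0(\cD).
\]
By (\ref{Th}), $p_\nu Y^\nu(\cD)=\Theta(\cD)-uY^0(\cD)$, while $-p^2=u(p^0+\rho)$. Therefore
\begin{equation}\label{L}
L=\Theta(\cD)+uv=\rho\,(n\cdot\cD q-2i\vt\,\cD\vt)+uv .
\end{equation}
The change of fields $(x,\theta,p,\mu^0)\to(q,k,\vt,t,\chi,u,v)$ is local and has a local inverse wherever $k\ne0$ and $p^0+\rho\neq0$.

The fields $t$ and $\chi$ are absent from (\ref{L}). The action is thus invariant under the shifts
\begin{equation}\label{sh}
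\delta t=a(\xi),\qquad\delta\chi=\Pi_+\kappa(\xi),
\end{equation}
with all other new fields inert. It is also invariant under $\tau$-dependent diffeomorphisms $\varepsilon^j(\xi)$ of $\Sigma$. Under these, $\rho$ and $u$ are densities of weight one, $q,n,\vt,t,\chi,v$ are scalars, and $\delta\mu^j=\cD\varepsilon^j+\varepsilon^l\p_l\mu^j$.

The shifts leave $\Pi_+$ unchanged, so they commute with one another. The diffeomorphisms act on their parameters by Lie derivatives. Hence {\it the gauge algebra closes off shell, with field-independent structure constants.} Local abelianization of constraints is a general possibility \cite{HT}. Here it is explicit and valid on the whole light cone, at the price that only $SO(9)$ is manifest.

On shell, these are the gauge transformations of \cite{B1}. For $\eta=\Pi_+\kappa$ and $a=-i\chi\eta$, equation (\ref{var}) gives
\[
\delta\theta=\eta,\qquad\delta x^\nu=-i\theta\s^\nu\eta .
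\]
This is the kappa-transformation, since the matrix $\Gamma$ of \cite{B1} is proportional to $\Pi_+$ on shell. The shift of $t$ alone gives $\delta x^\nu=ap^\nu/\rho$. By (\ref{em}), it is a reparametrization along $\cD$ combined with a kappa-transformation.

Any solution can be brought to $\mu^j=0$ by using $w$ as the coordinate, and $t$ and $\chi$ can then be shifted at will. We count all diffeomorphisms of $\Sigma$ as gauge transformations. So {\it two solutions are gauge equivalent if and only if their data differ by a diffeomorphism of $\Sigma$.}

Let us turn to the global symmetries. The triples $(q,n,\vt)$ form a supermanifold $\cN$ of dimension $(17|8)$, the space of super light rays. Its body is $\cN_0={\mathbb R}^9\times S^8$. By (\ref{ThD}), the two-form
\begin{align*}
\omega(\delta_1,\delta_2)&=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)\\
&=\delta_1k\cdot\delta_2Q-\delta_2k\cdot\delta_1Q-4i\,\delta_1s\,\delta_2s
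\end{align*}
is nondegenerate on the cone $\cN\times\{\rho>0\}$. In other words, $\Theta/\rho$ is a contact form on $\cN$.

Let $H(q,n,\vt)$ be an arbitrary even function with coefficients in $\Lambda$, and put $h=\rho H$. We define $\delta_H$ by
\begin{equation}\label{dH}
\omega(\delta,\delta_H)=\delta h\qquad\mbox{for all }\delta .
\end{equation}
In the coordinates (\ref{dar}), and with a left derivative for $s$, this reads
\[
\delta_HQ=\frac{\p h}{\p k},\qquad\delta_Hk=-\frac{\p h}{\p Q},\qquad
\delta_Hs=\frac i4\frac{\p h}{\p s}.
\]
We keep $t,u,v,\mu^j$ fixed and set $\delta_H\chi=(\delta_H\Pi_+)\chi$, which preserves $\Pi_+\chi=\chi$.

{\it The Lagrangian (\ref{L}) is invariant off shell under every $\delta_H$.} Indeed, $h$ has degree one under $k\to\lambda k$, $s\to\sqrt\lambda\,s$. So $\delta_H$ respects the density weights, and by Euler's theorem
\[
\Theta(\delta_H)=k\cdot\frac{\p h}{\p k}+\frac12\,s\frac{\p h}{\p s}=h .
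\]
Therefore
\[
\delta_H\Theta(\cD)=\omega(\delta_H,\cD)+\cD\,\Theta(\delta_H)=-\cD h+\cD h=0 .
\]
Since $p_\nu$ is auxiliary, these transformations give symmetries of $S$ too. The Noether charges are
\begin{equation}\label{I}
I_H=\int_\Sigma d^p\s\,\rho\,H=\int_\Sigma d^pw\;r(w)\,H\bigl(q(w),n(w),\vt(w)\bigr).
\end{equation}
The second form shows that they are conserved and gauge invariant, for $H$ of either parity.

The Poisson bracket of two functions of degree one has degree one. Hence the $\delta_H$ close, up to a shift of $\chi$, on the superalgebra of all contact vector fields of $\cN$. The choices $H=1$, $n^a$ and $\vt^\alpha$ give the energy, the momentum and the supercharges. Lorentz transformations and dilatations preserve $p_\nu Y^\nu(d)$ and the light cone, so they are included as well.

\section{\bf Classification of the solutions}

Let $\cE(\Sigma)$ be the set of data satisfying (\ref{iso}) for which the body of $(q,n):\Sigma\to\cN_0$ is an embedding. This means that the data are regular and that different points of $\Sigma$ label different rays. The world-volume itself may have caustics and self-intersections. The body of (\ref{iso}) says that the embedding is isotropic for the contact form $n\cdot dq$.

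Near any point of such a brane, we can choose coordinates $(y^j,z^A)$ on $\cN$ in which the brane is a graph $z=F(y)$. The odd coordinates are among the $z^A$. When the $y^j$ are used as coordinates on $\Sigma$, the density $r$ is written $r(y)\,d^py$.

\medskip
{\it (i) Two solutions with data in $\cE(\Sigma)$ are gauge equivalent if and only if all their charges $I_H$ coincide.}

Only sufficiency needs proof. For real functions $H$ on $\cN_0$, the body of $I_H$ is the integral of $H$ against a positive measure whose support is the body of the brane. So the two bodies have the same image, and we may use the same coordinates $(y,z)$ for both. Take $H=g(y)$ and $H=g(y)z^A$, where $g$ is a test function, multiplied by a cut-off in $z$ which equals one near the brane. Equality of the charges gives
\[
\int d^py\,g\,(r-r')=0,\qquad\int d^py\,g\,(rF^A-r'F'^A)=0 .
\]
Hence $r=r'$ and $F=F'$. The resulting local identifications of the two copies of $\Sigma$ are unique, so they join into one diffeomorphism.

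It follows that there is no further gauge freedom at these solutions. The presymplectic form of the action (\ref{L}) is $\Omega=\int_\Sigma\omega$, and $\Omega(\delta,\delta_H)=\delta I_H$ by (\ref{dH}). If $\delta$ is a null vector of $\Omega$, the same test functions give $\delta r=\delta F=0$. So $\delta$ acts on the data as a reparametrization.

\medskip
Let $G$ be the group generated by the flows of $\delta_H$, where $H$ has compact support and may depend on the flow parameter. These flows are complete, because their projections to $\cN_0$ are complete, while $\rho$ and the successive nilpotent terms obey linear equations.

{\it (ii) Two elements of $\cE(\Sigma)$ are related by $G$ if and only if their bodies are connected by a path of isotropic embeddings $\Sigma\to\cN_0$.}

The body of a flow is a contact isotopy of $\cN_0$, which proves necessity. For the converse, multiply each generator of $\Lambda$ by $\lambda\in[0,1]$. This is a homomorphism of $\Lambda$, so it preserves (\ref{iso}) and joins any data to their body. Moreover, $r$ does not enter (\ref{iso}), and positive densities form a convex set. The two given elements are therefore joined by a smooth path $Z_\lambda$ in $\cE(\Sigma)$.

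Put $\delta=\p/\p\lambda$. We look for $H_\lambda$ with $\delta Z=\delta_{H_\lambda}Z$ on the brane. By (\ref{dH}), this requires
\begin{equation}\label{jet}
X(h)=\omega(X,\delta)
\end{equation}
at the points of the brane, for every vector $X$ tangent to the cone. Locally we take
\begin{gather*}
H=H_{(0)}(y)+\bigl(z-F(y)\bigr)^AH_A(y),\\
H_{(0)}=\Theta(\delta)/r,\qquad H_A=\omega(\p/\p z^A,\delta)/r .
\end{gather*}
It is enough to check (\ref{jet}) on three kinds of vectors, which together span the tangent space.
\begin{itemize}
\item For $X=\p/\p z^A$, it holds by the choice of $H_A$.
\item For the scaling vector $X=\rho\,\p/\p\rho$, we have $X(h)=h$ and $\omega(X,\delta)=\Theta(\delta)$. It holds by the choice of $H_{(0)}$.
\item For $X=\p_jZ$, it reads $\p_j\Theta(\delta)=\omega(\p_j,\delta)$, that is, $\delta\Theta(\p_j)=0$. This is true because every $Z_\lambda$ satisfies (\ref{iso}).
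\end{itemize}
On overlaps, the local functions have the same values and first derivatives along the brane. A partition of unity on $[0,1]\times\cN_0$ therefore joins them into a compactly supported $H_\lambda$ which still obeys (\ref{jet}). By uniqueness for ordinary differential equations, its flow carries $Z_0$ to $Z_1$.

Together, (i) and (ii) show that the charges identify each connected component of the reduced phase space $\cE(\Sigma)/{\rm Diff}(\Sigma)$ with a coadjoint orbit of $G$. We can also count the orbits in $\cE(\Sigma)$.

\medskip
{\it (iii) For $p\le7$, the orbits of $G$ in $\cE(\Sigma)$ are in one-to-one correspondence with the homotopy classes of fibrewise injective complex-linear maps $T\Sigma\otimes{\mathbb C}\to{\mathbb C}^8$. For $p\le5$ and any $\Sigma$, there is exactly one orbit. For $\Sigma=S^1\times S^5$, there are infinitely many.}

We use the following theorem (\cite{G}; \cite{EM}, Theorem 12.4.1). Let $M$ be a contact manifold of dimension $2m+1$, and let $p<m$. A formal isotropic embedding is an embedding $f:\Sigma\to M$ together with a homotopy of fibrewise injective linear maps $T\Sigma\to TM$ over $f$. The homotopy starts at the differential of $f$ and ends at a map $\Phi$ whose images are isotropic subspaces of the contact distribution. The theorem states that the inclusion of the isotropic embeddings into the formal ones is a weak homotopy equivalence. By (ii), we have to count the components of the formal space for $M=\cN_0$ and $m=8$.

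For fixed $(f,\Phi)$, the homotopy is a section over $\Sigma\times[0,1]$ with prescribed ends. The fibre is the manifold of $p$-frames in ${\mathbb R}^{17}$, which is $(16-p)$-connected. Since $p+1\le16-p$, such a section exists and is unique up to deformation. So it suffices to count the components of the space of pairs $(f,\Phi)$.

The embeddings $f$ form a nonempty connected space. Indeed, all maps $\Sigma\to\cN_0\simeq S^8$ are null-homotopic, and for $2p+2\le17$ maps and homotopies can be perturbed into embeddings and isotopies.

The contact distribution consists of the pairs $(\delta q,\delta n)$ orthogonal to $n$, so it is the pull-back of $TS^8\otimes{\mathbb C}$. This bundle is stably trivial, and hence trivial because $\pi_7(U(8))\cong\pi_7(U(9))$. Thus $\Phi$ is an isotropic injection $T\Sigma\to{\mathbb C}^8$, independent of $f$. By polar decomposition, such injections and the complex-linear injections $T\Sigma\otimes{\mathbb C}\to{\mathbb C}^8$ both retract onto the sections of one bundle with fibre $U(8)/U(8-p)$. This proves the first assertion.

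That fibre is $2(8-p)$-connected. For $p\le5$ we have $p\le2(8-p)$, so a section exists and is unique up to homotopy. For $\Sigma=S^1\times S^5$, the tangent bundle is trivial, and sections are maps $\Sigma\to U(8)/U(2)$. Their restrictions to $S^5$ realize every element of $\pi_5(U(8)/U(2))={\mathbb Z}$. This completes the proof of (iii).

\medskip
For example, the data of every embedded closed null superstring are obtained by a symmetry of the action from those of the expanding circle $q=0$, $\vt=0$, $r=1$, $n=(\cos w,\sin w,0,\dots,0)$. For $p=8$, statement (ii) identifies the orbits with the Legendrian isotopy classes of embeddings of $\Sigma$ in $\cN_0$.

\section{\bf Curved backgrounds}

Let $E^\nu$, $E^\alpha$ be a supervielbein, and let $\nabla$ be a Lorentz connection whose torsion obeys
\begin{equation}\label{T}
T^\nu(\delta_1,\delta_2)=2i\,E^\alpha(\delta_1)\,\s^\nu_{\alpha\beta}\,E^\beta(\delta_2).
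\end{equation}
Up to normalization and a conventional choice of connection, this holds in every $N=1$, $D=10$ supergravity background \cite{W,WT}. We replace $Y^\nu$ by $E^\nu$ in the action.

{\it In any such background, the action is locally carried into (\ref{L}), with $\Theta$ given by (\ref{ThD}), by an invertible change of fields. Hence the local general solution is given by the same free functions (\ref{free}).}

To show this, note first that the computation leading to $L=\Theta(\cD)+uv$ is unchanged. Now $\Theta=p_\nu E^\nu$ is a one-form on the bundle $C$ of future null momenta, which has dimension $(19|16)$. From (\ref{T}),
\[
\omega(\delta_1,\delta_2)=\nabla_1p_\nu\,E^\nu(\delta_2)-\nabla_2p_\nu\,E^\nu(\delta_1)
+2i\,E^\alpha(\delta_1)\,\ps_{\alpha\beta}\,E^\beta(\delta_2).
\]
On $C$, the only relation among $\nabla p_\nu$, $E^\nu$ and $E^\alpha$ is $p^\nu\nabla p_\nu=0$. So the kernel of $\omega$ is given by
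\[
\nabla p_\nu=0,\qquad E^\nu\propto p^\nu,\qquad\ps_{\alpha\beta}E^\beta=0,
\]
and it has constant rank $(1|8)$. Since $\omega$ is closed, the kernel is integrable. Its leaves are the super light rays of \cite{W}. The form $\Theta$ vanishes on the kernel, and by Cartan's formula so does its Lie derivative along the kernel. Therefore $\Theta$ is the pull-back of a form on the local space of leaves, where $\omega$ is nondegenerate.

Rescaling $p_\nu$ rescales $\Theta$, preserves the foliation and is transverse to it. On a conical slice transverse to the leaves, we thus have $\Theta=\rho\,\alpha$, with $\alpha$ an even contact form in dimension $(17|8)$. The Darboux theorem for supermanifolds (\cite{Gr}, Theorem 4.2) states that such a form is locally
\[
\alpha=dQ^9+\sum_{b=1}^8\pi_b\,dQ^b+\sum_{l=1}^8c_l\,\zeta^ld\zeta^l ,
\]
with odd $\zeta^l$ and nonzero constants $c_l$, which can be normalized up to sign. The signs are fixed by the signature of $\ps$ modulo its kernel, which is the same as in flat space. So we may take $c_l=-2i$. With $k=\rho\,(\pi,1)$ and $s=\sqrt\rho\,\zeta$, the form $\Theta$ becomes (\ref{ThD}). Adding scale-invariant coordinates $t$, $\chi$ along the leaves completes the change of fields.

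In the coordinates $w$, the equations of motion now say that $u=v=0$, that $Q$, $k$, $s$ do not depend on $\tau$, and that $\Theta(\p_j)=0$. The fields $t$ and $\chi$ are arbitrary, and $v=0$ determines $\mu^0$. At a regular point, the tangent space of the body projects onto an isotropic $p$-plane in the variables $(Q^b,\pi_b)$. A linear symplectic map, accompanied by a quadratic shift of $Q^9$ which preserves $\alpha$, takes this plane to the span of the first $p$ $Q$-axes. Then (\ref{free}) follows as before.

The background enters only through the Darboux chart. Finding the chart requires the solution of the superparticle problem, and it is the same for all $p$.

\section{\bf Conclusions}

We have obtained the general solution for the $N=1$, $D=10$ null super $p$-brane in an arbitrary gauge, with the constraints solved in free functions near every regular ray. The action has a form with an off-shell closed gauge algebra, and it is invariant under all contact transformations of the space of super light rays. For embedded closed branes, the charges of this symmetry are a complete set of gauge invariants. Its orbits are classified for $p\le7$, and for $p\le5$ there is one orbit for each topology.

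No Fierz identity has been used. Sections 2 and 3, and statements (i) and (ii), therefore hold for any real symmetric representation of the Clifford algebra with $D-1\geq2$ generators, with the obvious changes in the dimensions. This covers $D=11$. With block-diagonal $\gamma^a$, it also covers the chiral $N$-extended models of \cite{B2} and the non-chiral ones.

It has been proposed to gauge an additional scaling of the null string, which imposes $x\cdot p=0$ \cite{SY}; see also \cite{Li}. Our results concern the action without this gauging. By Section 4, its presymplectic form has no null directions at embedded solutions besides those listed in Section 3, so the extra constraint defines a different model.

The analysis is classical, and in curved backgrounds it is local. Whether any part of the contact symmetry beyond the super-Poincar\'e algebra survives quantization is left open.

\end{document}
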